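\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz}
\usepackage{enumitem}
\usepackage{thm-restate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ALG}{\textsc{Block}}
\newcommand{\face}[5]{\draw (#1,#2) rectangle (#3,#4); \node at ({(#1+#3)/2},{(#2+#4)/2}) {\small $#5$};}

\begin{document}

\title{The Complexity of Finding\\ Aspect Ratio Universal Rectangular Layouts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{layout} is a tiling of a rectangle by finitely many rectangles, at most three of which meet at any point. Felsner, Nathenson, and T\'oth proved that the weakly \emph{aspect ratio universal} layouts are the sliceable ones, and that the strongly aspect ratio universal layouts are the one-sided sliceable ones. They recognized the dual graphs of the second class in quadratic time, and asked for a faster algorithm and for the complexity of the same problem for the first class. We settle both questions. Dual graphs of strongly aspect ratio universal layouts can be recognized in linear time, whereas recognizing dual graphs of weakly aspect ratio universal, that is, sliceable, layouts is NP-complete.
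\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{layout} is a tiling of an axis-parallel rectangle, the \emph{bounding box}, by finitely many rectangles, the \emph{faces}. All our layouts are \emph{generic}: at most three faces meet at any point. Two faces are \emph{adjacent} if their intersection has positive length, and this relation defines the \emph{dual graph} of the layout. A maximal line segment formed by inner edges is a \emph{slice} if it joins two opposite sides of the bounding box. A layout is \emph{sliceable} if it is a single face or has a slice that divides it into two sliceable layouts. It is \emph{one-sided} if each maximal segment is an entire side of some face.

In floorplanning and cartography, one starts from the graph and looks for a layout. Without further requirements this problem is well understood~\cite{KK85,BS87,KH97}. The sliceable case has been studied since the 1980s. Sur-Kolay and Bhattacharya~\cite{SB88} found a dual graph none of whose layouts is sliceable. Yeap and Sarrafzadeh~\cite{YS95} proved that this cannot happen in the absence of separating 4-cycles; see also~\cite{DS01}. Kusters and Speckmann~\cite{KS15} characterized the nonsliceable graphs with exactly one separating 4-cycle. Whether the general problem can be solved in polynomial time was asked, for example, by Eppstein and Mumford~\cite{EM09}.

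\paragraph{Aspect ratio universal layouts.}
Suppose that an aspect ratio is prescribed for each face. A layout is \emph{strongly aspect ratio universal} (\emph{ARU}) if every such prescription can be met while keeping the contacts between faces and their directions. It is \emph{weakly ARU} if every prescription can be met while keeping the contacts between maximal segments. These notions are due to Felsner, Nathenson, and T\'oth~\cite{FNT}, and we use them only through the following characterization. (Extended dual graphs are defined below; a transversal structure records which contacts are horizontal and which are vertical.)

\begin{theorem}[\cite{FNT}]\label{thm:FNT}
A layout is weakly ARU if and only if it is sliceable. It is strongly ARU if and only if it is one-sided and sliceable, and this holds if and only if its extended dual graph has exactly one transversal structure.
\end{theorem}

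The same paper decides in $O(n^2)$ time whether an $n$-vertex graph is the dual graph of a strongly ARU layout. It asks whether this bound can be improved, and leaves the weakly ARU case open. We determine the complexity of both problems.

\subsection{Background and Terminology}\label{ssec:def}

\paragraph{Extended Graphs.}
An \emph{extended graph} is a simple plane graph whose bounded faces are triangles and whose outer face is a chordless 4-cycle $(W,N,E,S)$; these four vertices are the \emph{poles}. The \emph{extended dual graph} of a layout is obtained by treating the left, top, right, and bottom sides of the bounding box as the poles. We say that the layout \emph{represents} this graph. The \emph{degree} of a face is its degree in the extended dual graph. For a face of degree $d$, exactly $d-4$ junctions of the layout lie in the interiors of its sides. In particular, a face of degree 4 has one neighbor on each side.

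Pairwise intersecting axis-parallel rectangles have a common point. Hence the common neighbors of two adjacent faces are found at the two ends of their contact, and every triangle in a dual graph bounds an inner face. If the dual graph is 2-connected, then the faces that touch the bounding box form a cycle $O$, the \emph{outer cycle}. It consists of the edges that lie in exactly one triangle, so it depends only on the abstract graph.

\paragraph{Sliceable Layouts.}
A \emph{windmill} consists of four maximal segments around a rectangle, each ending in the interior of the next. The sliceable layouts are precisely those without a windmill~\cite{ABP06}. Both sliceability and one-sidedness are inherited by sublayouts, that is, by sets of faces whose union is a rectangle.

\paragraph{Composing Layouts.}
We write $A\mid B$ for a layout obtained by placing $A$ to the left of $B$, and $A/B$ for one obtained by placing $A$ on top of $B$, after suitable scaling. Empty operands are ignored. An increasing transformation of one coordinate does not change the combinatorial structure of a layout. We may therefore interleave the junctions of $A$ and $B$ along the new slice in any order. Equivalently, every triangulation of the strip between the two paths of faces along the slice, by edges from one path to the other, can be realized as the set of contacts across the slice.

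\subsection{Our Results}\label{ssec:results}

Our first result replaces the quadratic bound of~\cite{FNT} with the optimal one.

\begin{restatable}{theorem}{lineartheorem}\label{thm:linear}
Given a graph $G$ with $n$ vertices, we can find a strongly ARU layout with dual graph $G$, or report that none exists, in $O(n)$ time.
\end{restatable}

The algorithm of~\cite{FNT} may try a linear number of candidates for the first face. We show that in each block of $G$ it suffices to try 13 choices of the four corner faces. The main step concerns vertex cuts of size three, whose use was suggested in~\cite{FNT}.

\paragraph{Hardness Results.}
Weak universality behaves very differently.

\begin{restatable}{theorem}{hardtheorem}\label{thm:hard}
It is NP-complete to decide whether a given graph is the dual graph of a weakly ARU (equivalently, sliceable) layout.
\end{restatable}

The problem remains hard when the corners are prescribed, and the difficulty arises already at the first slice.

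\begin{restatable}{theorem}{gaptheorem}\label{thm:gap}
It is NP-hard to distinguish extended graphs that are represented by a sliceable layout from extended graphs that are not represented by any layout containing a slice.
\end{restatable}

\paragraph{Organization.}
Section~\ref{sec:strong} proves Theorem~\ref{thm:linear}. Section~\ref{sec:weak}, which can be read independently, proves Theorems~\ref{thm:hard} and~\ref{thm:gap}. Section~\ref{sec:con} lists open problems.

\section{Recognizing Dual Graphs of Strongly ARU Layouts}\label{sec:strong}

For brevity, call a layout \emph{good} if it is one-sided and sliceable, and call a graph \emph{good} if it is the dual graph of a good layout. A face is \emph{spanning} if it touches two opposite sides of the bounding box. Adapting a term from~\cite{FNT}, we call a face a \emph{pivot} of a layout if it contains an entire side of the bounding box.

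\subsection{Structural Properties of Good Layouts}

The first lemma restates the decomposition used in~\cite{FNT}.

\begin{lemma}\label{lem:span}
A layout is good if and only if it has the form $A\mid f\mid B$ or $A/f/B$, where $f$ is a face and each of $A$ and $B$ is good or empty.
\end{lemma}
\begin{proof}
A good layout with at least two faces has a slice, which is a side of a face $f$. This face is spanning, and the parts on its two sides are good or empty. Conversely, the only maximal segments other than those of $A$ and $B$ are slices that are sides of $f$.
\end{proof}

Two adjacent faces of degree 4 are called \emph{twins}, and so are two adjacent inner vertices of degree 4 in an extended graph. The union of two twin faces is a rectangle, so they can be merged.

\begin{lemma}\label{lem:twins}
Every good layout with at least two faces contains twins. A layout obtained by merging twins is good if and only if the original layout is good.
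\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:span}. If $A$ or $B$ has at least two faces, it contains twins by induction, and they have the same degrees in the whole layout. Otherwise the layout consists of two or three parallel strips, all of degree 4.

Merging twins deletes a maximal segment $s$ on which no segment ends, and preserves all other maximal segments. Since $s$ belongs to no windmill, sliceability is unaffected. The segment $s$ is a side of a face, so one-sidedness can only be affected at a maximal segment $t$ that contains an end of $s$. Such a segment is not a side of either twin. If it is a side of the merged face, then it is also a side of the unique neighbor of that face across $t$. Hence $t$ is a side of a face before the merge if and only if it is one afterwards.
\end{proof}

In the rest of this subsection, $H$ is a 2-connected good graph with at least three vertices, $O$ is its outer cycle, and a \emph{chord} of $H$ is a chord of $O$. An edge $vw$ is a \emph{hinge} if $H$ has a good layout
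\begin{equation}\label{eq:hinge}
v/(A\mid w\mid B),
\end{equation}
where $A$ or $B$ may be empty. The roles of $v$ and $w$ can be \emph{swapped}: reflect $A$ so that its top and right sides are exchanged, reflect $B$ so that its top and left sides are exchanged, and interchange $v$ and $w$. If $A$ is nonempty, this preserves the bottom-left face. The \emph{left path} of~\eqref{eq:hinge} is the path in $O$ between $v$ and $w$ whose inner vertices belong to $A$.

A \emph{crossing path} is a path $vyx$ in which $v$ and $x$ are nonadjacent vertices of $O$ and $y$ is not on $O$.

\begin{lemma}\label{lem:pivot}
Let $v$ be a pivot of a good layout of $H$. Then $v$ is an end of a hinge, or $H$ has no chord and $v$ is an end of a crossing path.
\end{lemma}
\begin{proof}
Write the layout as $v/\LL$. If some face spans $\LL$ vertically, we have a hinge. Otherwise some face $x$ spans $\LL$ horizontally. As $H$ has no cut vertex, $\LL=\LL'/x$, and no face spans the nonempty layout $\LL'$ horizontally. So the layout is $v/(A\mid y\mid B)/x$, where $A$ and $B$ are not both empty.

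If $A$ is empty, then $v/(y\mid(B/x))$ is a good layout of $H$, and $vy$ is a hinge. The case that $B$ is empty is symmetric. If both are nonempty, then $vyx$ is a crossing path. Moreover, any two adjacent vertices of $O$ then both touch the left side or both touch the right side of the bounding box, so they are consecutive on $O$.
\end{proof}

The next lemma refines the result of~\cite{FNT} that every 2-cut contains a vertex that is a pivot of some good layout. It also locates the remaining corners. Call a subpath of $O$ a \emph{loop} if it has at least two edges and its ends are adjacent.

\begin{lemma}\label{lem:hinge}
Suppose that $H$ has a good layout~\eqref{eq:hinge}. Then every chord is a hinge. Furthermore, if $A$ is nonempty and $P$ is a shortest loop in the left path, then the bottom-left face is the second or the penultimate vertex of $P$.
\end{lemma}
\begin{proof}
We claim that every loop $P$ in the left path is itself the left path of a good layout of $H$ of the form~\eqref{eq:hinge}, with the same bottom-left face. We use induction on the number of faces of $A$. After a swap, if necessary, $A=A_1\mid f\mid A_2$. Let $a$ and $b$ be the ends of $P$, in their order from $v$ to $w$. If $b$ comes no later than $f$, apply induction to
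\[
v/\bigl(A_1\mid f\mid (A_2\mid w\mid B)\bigr).
\]
Otherwise $b$ touches the bottom side to the right of $f$. Then $a$ is not in $A_1$, because it is adjacent to $b$. Nor is it $f$ or a later vertex, because adjacent faces on the bottom side are consecutive on $O$. Thus $a=v$, and the given layout already has the form $v/(A'\mid b\mid B')$. This proves the claim.

No face of $A$ is adjacent to a face of $B$. So the claim and its mirror image show that every chord is a hinge. Finally, let $P$ be a shortest loop. By the claim we may assume that it is the entire left path, and again that $A=A_1\mid f\mid A_2$. Since $f$ is adjacent to $v$ and $P$ contains no shorter loop, $A_1$ is empty. Hence $f$ is the bottom-left face, and it is next to an end of $P$.
\end{proof}

If there is no chord, then an \emph{arbitrary} crossing path reveals two pivots. To prove this we pass to the sphere, where the outer face plays no special role.

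\begin{lemma}\label{lem:cross}
Suppose that $H$ has at least four vertices and no chord. Then $H$ has a crossing path, and for every crossing path $vyx$, it has a good layout $v/(A\mid y\mid B)/x$.
\end{lemma}
\begin{proof}
Some vertex of $H$ is not on $O$. Decompose a good layout recursively by Lemma~\ref{lem:span}, and let $y$ be such a vertex that is chosen as a spanning face at minimum depth. At its two ends, $y$ touches faces chosen at smaller depths. They lie on $O$, and on opposite sides of $y$, so we have a crossing path.

Let $\widehat H$ be obtained from $H$ by adding a vertex $\infty$ adjacent to all vertices of $O$. This is a triangulation of the sphere with at least five vertices and no separating triangle, so it is 4-connected. We prove the following by induction on the size of $H$.
\begin{itemize}
\item[($*$)] Each side of each chordless 4-cycle $C$ of $\widehat H$ contains, in its interior, a vertex adjacent to two opposite vertices of $C$.
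\end{itemize}
Let $f,g$ be twins in a good layout of $H$. Their degrees in $\widehat H$ are at most 4, hence equal to 4. Their neighbors form chordless cycles $(\lambda,\alpha,g,\beta)$ and $(f,\alpha,\mu,\beta)$, respectively, and $\lambda\neq\mu$. If $\lambda$ and $\mu$ are adjacent, then $\lambda\mu\alpha$ and $\lambda\mu\beta$ are faces, $\widehat H$ is the octahedron, and ($*$) holds. Otherwise, contracting $fg$ to a vertex $h$ creates no separating triangle. The result is again 4-connected, and it equals $\widehat{H'}$, where $H'$ is the dual graph after merging $f$ and $g$. Thus $H'$ is 3-connected and has no chord. It is good by Lemma~\ref{lem:twins}, so $\widehat{H'}$ satisfies ($*$).

Suppose that $C$ contains a twin, say $f$. It cannot contain the path $\lambda fg\mu$, so it contains $\alpha f\beta$. Then $\lambda$ and $g$ lie on different sides of $C$, and both are adjacent to $\alpha$ and $\beta$.

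Suppose that $C$ avoids the twins. Then it is a chordless cycle of $\widehat{H'}$, and we only need to consider a side on which the vertex provided by ($*$) is $h$. If $C$ contains $\alpha$ and $\beta$, use $f$ instead. Otherwise $C$ contains $\lambda$ and $\mu$ and misses, say, $\alpha$. Then $\alpha$ lies on the same side as $h$ and is adjacent to $\lambda$ and $\mu$. This proves ($*$).

Each side of a chordless 4-cycle of $\widehat H$ is an extended graph. The vertex given by ($*$) divides it into two smaller quadrilaterals. Each of these is either chordless, or has an inner chord and hence no inner vertex. By induction and Lemma~\ref{lem:span}, each side is represented by a good layout. Taking $A$ and $B$ to represent the two sides of $(\infty,v,y,x)$ completes the proof.
\end{proof}

\subsection{Recognition Algorithm}

A \emph{corner assignment} is a multiset of four vertices of $O$. It divides $O$ into four paths, possibly of length zero. To \emph{test} the assignment, we attach one pole to each path and apply the next lemma.

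\begin{lemma}\label{lem:test}
Given a graph $X$ with four designated poles, we can find a good layout that represents $X$, or report that none exists, in linear time.
\end{lemma}
\begin{proof}
Use a planarity test~\cite{HT74} to check that $X$ is an extended graph. While there are twins $f,g$, let $(\lambda,\alpha,g,\beta)$ and $(f,\alpha,\mu,\beta)$ be their neighbors in cyclic order. Reject if $\lambda=\mu$, which cannot happen in a layout, and otherwise contract $fg$ to a vertex $h$. Accept if a single inner vertex remains. A contraction changes $O(1)$ edges and degrees, so a list of all twins can be maintained in linear total time.

In every layout representing the contracted graph, $\alpha$ and $\beta$ are on opposite sides of $h$, because $\alpha$ is adjacent to both $\lambda$ and $\mu$. So the contraction can be undone by splitting $h$. By Lemma~\ref{lem:twins}, the decision is correct. If we accept, we compute a layout representing $X$ in linear time~\cite{KH97}. It is good, since by Theorem~\ref{thm:FNT} this property depends only on the extended dual graph.
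\end{proof}

\lineartheorem*
\begin{proof}
Reject $G$ unless it is connected and planar. As observed in~\cite{FNT}, the face of a cut vertex is spanning and leaves one component on each side. Two such faces cannot cross, so they are all parallel, and they divide the layout into layouts of the blocks. By Lemma~\ref{lem:span}, $G$ is therefore good if and only if its block-cut tree is a path and each block $H$ has a good layout in which all vertices of $Q$ are pivots, where $Q$ is the set of cut vertices of $G$ in $H$. (Two distinct pivots contain opposite sides of the bounding box, so such layouts can be stacked.) Blocks with at most two vertices are trivial. For every other block we run the following procedure, which succeeds if one of its tests succeeds.

\medskip\noindent\ALG$(H,Q)$
\begin{enumerate}[nosep]
\item Let $O$ consist of the edges in exactly one triangle. Fail unless $O$ is a cycle containing $Q$.
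\item If $Q=\{v,x\}$ has two elements, test $\{v,v,x,x\}$ and stop.
\item Choose $v$ by the first rule that applies: the vertex in $Q$; an end of a chord; an end of a crossing path; any vertex of $O$.
\item Let $vw$ range over the two edges of $O$ at $v$ and one chord at $v$, if there is one. Each of the two paths in $O$ between $v$ and $w$ supplies \emph{candidates}: $w$ if the path is a single edge, and otherwise the second and penultimate vertices of one shortest loop in it. Test $\{v,v,a,b\}$ for all candidates $a$ of one path and $b$ of the other.
\item If there is a crossing path $vyx$, choose one and test $\{v,v,x,x\}$.
\end{enumerate}

\paragraph{Correctness.}
A successful test yields a layout of the required kind. Conversely, suppose that such a layout exists. Step~2 is clearly correct, so let $|Q|\le 1$.

We first check that $v$ is a pivot of some good layout. This is given if $v\in Q$, so let $Q=\emptyset$. Every good layout of $H$ has a pivot, since its spanning face is not a cut vertex. If $H$ has a chord, then it has a hinge by Lemma~\ref{lem:pivot}, every chord is a hinge by Lemma~\ref{lem:hinge}, and either end of a hinge can be made a pivot. If $H$ has no chord, then Lemma~\ref{lem:cross} applies or $H$ is a triangle.

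Now apply Lemma~\ref{lem:pivot} to $v$. If $v$ is an end of a hinge, then this hinge is an edge of $O$ or a chord. Since all chords are then hinges, Step~4 considers some hinge $vw$. By Lemma~\ref{lem:hinge} and its mirror image, it tests the corners of a layout~\eqref{eq:hinge}. Otherwise $H$ has no chord and $v$ is an end of a crossing path, and Step~5 succeeds by Lemma~\ref{lem:cross}.

\paragraph{Runtime Analysis.}
The triangles of a planar graph can be listed in linear time~\cite{CN85}. Once the vertices of $O$ are numbered, a chord or a shortest loop is found by one scan of the edges. Crossing paths are needed only when there is no chord, and are found by scanning the adjacency lists of the vertices not on $O$. There are at most $3\cdot 4+1=13$ tests, each linear in the size of $H$ by Lemma~\ref{lem:test}. The blocks have total size $O(n)$.
\end{proof}

\section{Recognizing Dual Graphs of Weakly ARU Layouts}\label{sec:weak}

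We transform a formula $\varphi$ into an extended graph $X_\varphi$. In outline, a small frame forces every slice to run through a long strip of gadgets. The slice may pass above or below certain vertices in each gadget, and these choices encode truth values. Edges that arch over the strip forbid certain pairs of choices. Once a consistent first slice is found, the two halves can be sliced arch by arch.

\subsection{Structural Properties of Slices}

The faces along one side of a slice form a chordless path, a fact that also underlies~\cite{YS95,KS15}. We combine it with restrictions coming from small degrees. A face \emph{borders} a slice $\sigma$ if one of its sides is contained in $\sigma$.

\begin{lemma}\label{lem:slice}
Let $\sigma$ be a slice of a layout.
\begin{enumerate}[label=\textup{(S\arabic*)},nosep]
\item Adjacent faces on different sides of $\sigma$ both border $\sigma$.
\item Three pairwise adjacent faces on the same side of $\sigma$ cannot all border $\sigma$.
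\item A face of degree 4 is adjacent to at most one face on the other side of $\sigma$.
\item Adjacent faces of degrees 4 and 5, not both adjacent to the same pole, are on the same side.
\item Let $c$ and $p$ be adjacent faces on the same side, where $c$ has degree 4. If some face on the other side is adjacent to both, then every other face adjacent to both is on their side and does not border $\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(S1)--(S3) are immediate, and together they give (S5). If (S4) failed, the contact of the two faces would lie in $\sigma$ and have no end on the bounding box. By genericity, each of its two ends would be interior to a side of one of the faces. But the two faces have only $(4-4)+(5-4)=1$ such junction in total.
\end{proof}

\subsection{The Reduction}\label{ssec:reduction}

\paragraph{Gadgets.}
A \emph{gadget} is a triangulated disk bounded by an \emph{upper path}, a \emph{lower path}, a \emph{left edge} joining their first vertices, and a \emph{right edge} joining their last vertices. Its other vertices are \emph{middle} vertices. The two paths carry disjoint \emph{ports} of two kinds.
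\begin{itemize}[nosep]
\item A \emph{closing port} is a single vertex $w$, adjacent to one middle vertex, its \emph{owner}.
\item An \emph{opening port} is a subpath $\pi=p_1c_1p_2c_2p_3c_3$. Its first five vertices are adjacent to a middle vertex, its \emph{owner}. The vertices $p_3$ and $c_3$ are adjacent to another vertex, its \emph{successor}.
\end{itemize}
We use four gadgets; see Fig.~\ref{fig:gadgets}. The descriptions omit the boundary edges and the edges from ports to their owners and successors.

\begin{description}
\item[Variable] of type $(i,j)$, where $i,j\ge1$. The upper path is $u_0w_1u_1\cdots w_iu_i$, and the lower path is $l_0w'_1l_1\cdots w'_jl_j$. A single middle vertex $x$ is adjacent to all these vertices. It owns the closing ports $w_1,\dots,w_i$ and $w'_1,\dots,w'_j$.

\item[Relay.] The upper path is $u_0\pi u_1$, and the lower path is $l_0wl_1$. A single middle vertex $x$ is adjacent to $u_0,l_0,l_1$. It owns the closing port $w$ and the opening port $\pi$, whose successor is $l_1$. We also use this gadget upside down.

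\item[Source.] The upper path is $u_0\pi\pi'u_1$, and the lower path is $l_0l_1l_2l_3$. The middle vertices $x,y,z$ form a triangle. Further, $x$ is adjacent to $u_0,l_0,l_1$; $z$ to $l_1,l_2$; and $y$ to $l_2,l_3$. The opening port $\pi$ has owner $x$ and successor $y$. The opening port $\pi'$ has owner $y$ and successor $l_3$.

\item[Clause.] The upper path is $u_0u_1w_1u_2u_3$, and the lower path is $l_0l_1w_2l_2w_3l_3$. The middle vertices $t,x,y,k,z$ span the edges $tx,ty,xy,xk,yk,yz,kz$. Further, $t$ is adjacent to $u_0,u_1,l_0,l_1$; $x$ to $u_1,u_2$; $y$ to $l_1,l_2$; $k$ to $u_2$; and $z$ to $u_2,u_3,l_2,l_3$. The closing ports $w_1,w_2,w_3$ have owners $x,y,z$, respectively.
\end{description}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.95,every node/.style={circle,draw,fill=white,inner sep=0pt,minimum size=5.5mm,font=\footnotesize}]
\foreach \n/\a/\b/\lab in {u0/0/2/u_0,p1/0.9/2/p_1,c1/1.8/2/c_1,p2/2.7/2/p_2,c2/3.6/2/c_2,p3/4.5/2/p_3,c3/5.4/2/c_3,u1/6.3/2/u_1,x/2.7/0.5/x,l0/0/-1/l_0,w/2.7/-1/w,l1/6.3/-1/l_1}
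 \node (\n) at (\a,\b) {$\lab$};
\draw (u0)--(p1)--(c1)--(p2)--(c2)--(p3)--(c3)--(u1)--(l1)--(w)--(l0)--(u0);
\foreach \n in {u0,p1,c1,p2,c2,p3,l0,w,l1} \draw (x)--(\n);
\draw (p3)--(l1)--(c3);
\begin{scope}[xshift=8cm]
\foreach \n/\a/\b/\lab in {u0/0/2/u_0,u1/1.5/2/u_1,w1/2.6/2/w_1,u2/4/2/u_2,u3/6/2/u_3,l0/0/-1/l_0,l1/1.5/-1/l_1,w2/2.6/-1/w_2,l2/3.8/-1/l_2,w3/4.9/-1/w_3,l3/6/-1/l_3,t/1/0.5/t,x/2.6/1.1/x,y/2.6/-0.1/y,k/3.8/0.8/k,z/5/0.5/z}
 \node (\n) at (\a,\b) {$\lab$};
\draw (u0)--(u1)--(w1)--(u2)--(u3)--(l3)--(w3)--(l2)--(w2)--(l1)--(l0)--(u0);
\foreach \n in {u0,u1,x,y,l1,l0} \draw (t)--(\n);
\foreach \n in {u1,w1,u2,k,y} \draw (x)--(\n);
\foreach \n in {k,z,l2,w2,l1} \draw (y)--(\n);
\foreach \n in {u2,u3,l3,w3,l2,k} \draw (z)--(\n);
\draw (k)--(u2);
\end{scope}
\end{tikzpicture}
\caption{The relay (left) and the clause gadget (right).}\label{fig:gadgets}
\end{figure}

\paragraph{From a Formula to a Sequence of Gadgets.}
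De Berg and Khosravi~\cite{BK12} proved that satisfiability is NP-complete for formulas with at most three literals per clause, all positive or all negative, given with a planar drawing of the variable--clause incidence graph that has the variables on a line, the positive clauses and their edges on one side, and the negative ones on the other. Let $\varphi$ be such a formula. We use only that the positive edges at each variable are consecutive in a planar embedding. By repeatedly eliminating variables that do not occur with both signs, we may assume that every variable does, and that $\varphi$ is nonempty. By doubling edges, we may assume that every clause has exactly three edges.

Draw the incidence graph with polygonal edges and polynomially many bends. Reroute the edges near each vertex so that they all arrive from the left, with the positive edges above the negative ones at each variable. Perturb the drawing so that all bends and vertices have distinct $x$-coordinates. The local extrema of the $x$-coordinate divide the edges into $x$-monotone \emph{strands}.

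Sweep a vertical line from left to right, and keep a \emph{marker} in one of the gaps between the strands on it. We output gadgets while maintaining the following invariant: the unmatched opening ports on upper paths, from latest to earliest, correspond to the strands above the marker, from nearest to farthest; and likewise for lower paths and strands below the marker. Each closing port is \emph{matched} to the latest unmatched opening port on the same side.
\begin{itemize}[nosep]
\item To move the marker across a strand, output a relay in the appropriate orientation.
\item Where two strands start, move the marker just below that point and output a source. Then move the marker across the lower of the two new strands.
\item Where two strands end at a bend, move the marker between them and output a variable gadget of type $(1,1)$.
\item At a variable with $i$ positive and $j$ negative edges, move the marker between the two groups and output a variable gadget of type $(i,j)$.
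\item At a clause, move the marker just below its top strand and output a clause gadget.
\end{itemize}
A matched pair of ports is an \emph{arch}. Each edge of the incidence graph has become a \emph{wire}: a sequence of arches from a variable to a clause, in which consecutive arches are linked by a gadget with two ports. Every edge has a local minimum of the $x$-coordinate, so every wire contains a source and hence a relay.

\paragraph{The Graph $X_\varphi$.}
Identify the right edge of each gadget with the left edge of the next. Let $u^*l^*$ be the left edge of the first gadget, with $u^*$ on the upper path. Prepend two vertices $f_7,f_8$ to the upper path, both adjacent to $l^*$. We obtain a triangulated \emph{strip} with an upper path $U^+=f_7f_8u^*\cdots$ and a lower path $U^-=l^*\cdots$.

For every arch, with ports $p_1c_1p_2c_2p_3c_3$ and $w$, draw the three edges $wp_1,wc_1,wp_2$ outside the strip. They do not cross, since the ports on each side are matched like parentheses. Each arch creates the triangles $wp_1c_1$ and $wc_1p_2$, and one further face bounded by $wp_2$. In this face put a vertex adjacent to all its vertices, the \emph{roof} of the arch. Add two \emph{root roofs}: a vertex $r_0$ adjacent to the vertices of $U^+$ that are still on the outer face, and the pole $S$, adjacent to those of $U^-$.

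Finally, add the \emph{frame}, which consists of the poles $W,N,E$ and vertices $a,b,f_1,\dots,f_6$; see Fig.~\ref{fig:layouts}. Join $W$ to $l^*$, and join $E$ to $r_0$ and the last vertices of $U^+$ and $U^-$. Apart from the cycle of poles, the remaining edges are given by the following complete lists of neighbors:
\[
\begin{array}{ll@{\qquad}ll}
a:&W,N,b,f_2,f_3,f_4,f_5,f_6,l^* & b:&a,N,E,f_1,f_2\\
f_1:&f_2,b,E,r_0,f_3 & f_2:&a,b,f_1,f_3\\
f_3:&a,f_2,f_1,r_0,f_4 & f_4:&a,f_3,r_0,f_5\\
f_5:&a,f_4,r_0,f_7,f_6 & f_6:&a,f_5,f_7,l^*\\
f_7:&f_6,f_5,r_0,f_8,l^* & f_8:&f_7,r_0,u^*,l^*.
\end{array}
\]
This defines an extended graph $X_\varphi$ in polynomial time. The degrees alternate $5,4,5,4,\dots$ along $f_1\cdots f_8$ and along every opening port, and the vertices of degree 4 on these paths are not adjacent to poles. The vertices $z$ of a source and $k$ of a clause gadget have degree 4.

\begin{figure}[htbp]
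\centering
\begin{tikzpicture}[scale=0.78]
\face{0}{0}{5.2}{1}{l^*}\face{5.2}{0}{8}{1}{\cdots}
\face{0}{1}{1}{6}{a}\face{1}{5.3}{8}{6}{b}
\face{1}{4.5}{1.8}{5.3}{f_2}\face{1.8}{4.5}{8}{5.3}{f_1}
\face{1}{3.8}{2.6}{4.5}{f_3}\face{1}{3.1}{2.6}{3.8}{f_4}
\face{1}{1.8}{2.6}{3.1}{f_5}\face{1}{1}{2.6}{1.8}{f_6}
\face{2.6}{2.5}{8}{4.5}{r_0}
\face{2.6}{1}{3.5}{2.5}{f_7}\face{3.5}{1}{4.4}{2.5}{f_8}
\face{4.4}{1}{6}{2.5}{u^*}\face{6}{1}{8}{2.5}{\cdots}
\draw[ultra thick] (0,1)--(8,1);
\begin{scope}[xshift=9.5cm]
\face{0}{0}{0.8}{5}{p_1}\face{0.8}{4.2}{8}{5}{w}\face{7.2}{0}{8}{4.2}{y}
\face{0.8}{0}{1.6}{4.2}{c_1}\face{1.6}{0}{2.4}{4.2}{p_2}
\face{2.4}{0}{4.6}{1.2}{T(p_2,g)}\face{2.4}{1.2}{4.6}{4.2}{r}
\fill[black!12] (4.6,0) rectangle (7.2,4.2);
\face{4.6}{0}{5.5}{2}{g}
\draw (4.6,2) rectangle (5.5,2.7) (5.5,0) rectangle (6.4,2.7)
 (6.4,0) rectangle (7.2,2.7) (4.6,2.7) rectangle (7.2,3.45)
 (4.6,3.45) rectangle (7.2,4.2);
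\end{scope}
\end{tikzpicture}
\caption{Left: a layout of the frame, with the first slice in bold. Right: the layout under an arch of type (I) in Lemma~\ref{lem:vault}, with $Z$ shaded.}\label{fig:layouts}
\end{figure}

\subsection{From a Slice to a Satisfying Assignment}

Suppose that every middle vertex is labeled \emph{high} or \emph{low}. A port on $U^+$ is \emph{active} if its owner is low, and a port on $U^-$ is \emph{active} if its owner is high.

\begin{lemma}\label{lem:sound}
If some layout representing $X_\varphi$ contains a slice $\sigma$, then $\varphi$ is satisfiable.
\end{lemma}
\begin{proof}
By (S4), the faces $f_1,\dots,f_8$ are on the same side of $\sigma$. If $\sigma$ were vertical, they would be on the right, as $f_1$ is adjacent to $E$. The faces $a$ and $l^*$ would be on the left, as they are adjacent to $W$. This contradicts (S3) for $f_6$. So $\sigma$ is horizontal. Call a face high if it is above $\sigma$, and low otherwise. The faces $a$ and $b$ are high, so $f_2$ is high by (S3). Hence $f_1,\dots,f_8$ are high.

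Call a roof of $U^+$ (resp., $U^-$) \emph{settled} if all faces adjacent to it are high (resp., low). By (S1), this holds if the roof is high (resp., low) and does not border $\sigma$. The root roof $S$ is settled. In particular $l^*$ is low, and (S5) applied to $f_8$ and $f_7$ shows that $r_0$ is settled.

We show that all roofs are settled, treating the gadgets with opening ports from left to right. By symmetry, let the opening ports of the current gadget be on its upper path. Every vertex of its lower path is adjacent to a roof that is already settled, and so is low. For the same reason, the first vertex of its first opening port is high. By (S4), all vertices of its opening ports are high.

For each of these ports, the owner or the successor is low. Indeed, the successor is on the lower path, except for the port $\pi$ of a source. There, $z$ has the two low neighbors $l_1,l_2$, so by (S3) it is low and at most one of $x,y$ is high. Now the roof of the port's arch is adjacent to $c_2,p_3,c_3$. Apply (S5) to $c_2,p_3$ if the owner is low, and to $c_3,p_3$ if the successor is low. In both cases the roof is settled, as claimed.

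Consequently, all of $U^+$ is high and all of $U^-$ is low. We deduce three properties.
\begin{enumerate}[nosep]
\item \emph{No arch has two active ports.} Otherwise $p_1,c_1,w$ all border $\sigma$ by (S1), contrary to (S2).
\item \emph{Every gadget with two ports has an active port.} This is clear for relays and variable gadgets, and was shown above for sources.
\item \emph{Every clause gadget has an active port.} Otherwise $k$ has two high neighbors $x,u_2$ and two low neighbors $y,z$, contrary to (S3).
\end{enumerate}
Set a variable to true if and only if the middle vertex of its gadget is high. The inactive ports of this gadget then correspond to the true literals. For each clause, follow a wire from an active port of its gadget. By the first two properties, the ports along the wire are alternately active and inactive, and the last one is inactive. So the clause contains a true literal.
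\end{proof}

\subsection{From a Satisfying Assignment to a Sliceable Layout}

We first describe the graphs that will remain on either side of the first slice.

\paragraph{Vaults.}
Let $U$ and $B$ be two left-to-right paths with the same first vertex and the same last vertex, where $B$ runs weakly below $U$. Between consecutive common vertices, the paths either share an edge or enclose a \emph{pocket}. In a pocket, both subpaths have inner vertices, and the pocket is triangulated by \emph{rungs}, that is, edges from an inner vertex of one subpath to an inner vertex of the other. The rungs are ordered from left to right, and consecutive rungs share an end.

Suppose that the interior of $U$ carries disjoint opening ports (subpaths $p_1c_1p_2c_2p_3c_3$) and closing ports (vertices $w$), matched like parentheses. Add arch edges and roofs above $U$ as in Section~\ref{ssec:reduction}. Take the root roof as the top pole, add a bottom pole $\Sigma$ adjacent to all of $B$, and add left and right poles adjacent to the first and last vertex, respectively. The resulting extended graph is a \emph{vault} if every arch satisfies $p_3\in B$ and is of one of two types:
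\begin{enumerate}[nosep]
\item[(I)] $p_1,c_1,p_2\in B$ and $w\notin B$;
\item[(II)] $w\in B$ and $p_1,c_1,p_2\notin B$, and all rungs at $p_1,c_1,p_2$ end at the same vertex $x$ of $B$.
\end{enumerate}

\begin{lemma}\label{lem:vault}
Every vault is represented by a sliceable layout.
\end{lemma}
\begin{proof}
We use two kinds of sliceable pieces.

For common vertices $g,g'$ of $U$ and $B$, the piece $T(g,g')$ consists of the vertices of $U\cup B$ strictly between them, arranged in columns. Each common vertex is a column. Each pocket is a column with the inner vertices of its upper path in one row, on top of the inner vertices of its lower path in another, interleaved according to the rungs. The vertices of $U$ appear along the top of this piece, and those of $B$ along the bottom.

For a rung $e$ of a pocket with left end $g$, the piece $Z(e)$ consists of the vertices of the pocket to the left of $e$, excluding the ends of $e$. Start with the single face $g$ and go through the rungs from the first one to $e$. At each step one end of the current rung is dropped. If it belongs to $U$, put it on top of the layout built so far; otherwise put it on the right. By induction, when the current rung is $uv$ with $u\in U$, the faces along the top are the placed neighbors of $u$, and those along the right side are the placed neighbors of $v$. The placed vertices of $U$ appear along the left side, and those of $B$ along the bottom.

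We now use induction on the number of arches. If there are none, take $g\mid T(g,g')\mid g'$, where $g$ and $g'$ are the ends of $U$. Otherwise consider an innermost arch, with roof $r$.

\smallskip\noindent\textbf{Case 1: the arch has type (I).}
Let $wy$ be the first rung at $w$, and let $g$ be the left end of its pocket. Since $p_3\in B$, the piece $T(p_2,g)$ contains $c_2$ and is nonempty. The interior of the 4-cycle $(p_1,w,y,\Sigma)$, with these vertices as left, top, right, and bottom poles, is represented by the sliceable layout
\[
c_1\mid p_2\mid \bigl(r/T(p_2,g)\bigr)\mid Z(wy),
\]
where $g$ is made taller than $T(p_2,g)$; see Fig.~\ref{fig:layouts}. Replace this interior with the edge $p_1y$, and shorten $U$ through $p_1w$ and $B$ through $p_1y$.

\smallskip\noindent\textbf{Case 2: the arch has type (II).}
Let $g$ be the right end of the pocket containing the rung $p_2x$. Let $Z'$ be the mirror-image version of $Z(p_2x)$, built from $g$ leftwards. Since $p_3\in B$, the piece $T(g,w)$ contains $c_3$ and is nonempty. The interior of the 4-cycle $(x,p_1,w,\Sigma)$ is represented by the sliceable layout
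\[
c_1/p_2/\bigl(Z'\mid (r/T(g,w))\bigr),
\]
where $g$ is made taller than $T(g,w)$. Replace this interior with the edge $xw$, and shorten $U$ through $p_1w$ and $B$ through $xw$.

\smallskip
In both cases the other arches keep their ports and types, so we obtain a vault with fewer arches. Take a sliceable layout for it. The ends of the new edge are consecutive faces on the bottom side. The third face at the top of their contact is their common neighbor $w$ (Case~1) or $p_1$ (Case~2). The contact is an entire side of at least one of the two faces. Cut a thin vertical strip off that face along the contact. The four neighbors of the strip are the vertices of our 4-cycle, and substituting the displayed layout for the strip gives a sliceable layout of the original vault.
\end{proof}

\begin{lemma}\label{lem:complete}
If $\varphi$ is satisfiable, then $X_\varphi$ is represented by a sliceable layout.
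\end{lemma}
\begin{proof}
We put each gadget into one of the states in the following table, reflected for upside-down relays. The upper path and the listed middle vertices are high, and all other vertices are low.
\begin{center}\small
\begin{tabular}{l|l|l|l|l}
gadget & high & active ports & $B^+$ & $B^-$\\\hline
variable & $x$ & lower ones & $u_0\,x\,u_i$ & lower path\\
 & none & upper ones & upper path & $l_0\,x\,l_j$\\\hline
relay & $x$ & $w$ & $u_0\,x\,p_3\,c_3\,u_1$ & lower path\\
 & none & $\pi$ & upper path & $l_0\,x\,l_1$\\\hline
source & $x$ & $\pi'$ & $u_0\,x\,p_3\,c_3\,\pi'\,u_1$ & $l_0\,l_1\,z\,y\,l_3$\\
 & $y$ & $\pi$ & $u_0\,p_1c_1p_2c_2p_3\,y\,p'_3\,c'_3\,u_1$ & $l_0\,x\,z\,l_2\,l_3$\\\hline
clause & none & $w_1$ & upper path & $l_0\,t\,x\,k\,z\,l_3$\\
 & $t,x,y,k$ & $w_2$ & $u_0\,t\,y\,k\,u_2\,u_3$ & $l_0\,l_1\,w_2\,l_2\,z\,l_3$\\
 & $t,x,k,z$ & $w_3$ & $u_0\,t\,x\,k\,z\,u_3$ & $l_0\,l_1\,y\,l_2\,w_3\,l_3$
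\end{tabular}
\end{center}
In each row, $B^+$ and $B^-$ are induced paths of the gadget, and the edges between high and low vertices triangulate the region between them.

Fix a satisfying assignment. In the gadget of each variable, make the ports of the false literals active. In each clause gadget, make the port of one true literal active. Then no wire has two active ends. If a wire has one active end, let each of its intermediate gadgets activate the port facing away from that end. If it has none, choose an arch of the wire whose closing port belongs to a relay, call it \emph{idle}, and let each intermediate gadget activate the port facing away from that arch. Now idle arches have no active port, and all other arches have exactly one.

Concatenate the paths in the table into two paths $B^+$ and $B^-$, and prepend $f_7f_8$ to $B^+$. The \emph{upper half} consists of the high vertices of the strip and the roofs of $U^+$, with a bottom pole attached to $B^+$ and side poles as in a vault. The \emph{lower half} is defined in the same way from the low vertices, and is viewed upside down. We simplify the halves as follows.
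\begin{itemize}[nosep]
\item In a clause gadget with $w_1$ active, delete $x,k$ and route $B^-$ through $t\,y\,z$.
\item In a clause gadget with $w_2$ active, delete $y,k$ and route $B^+$ through $t\,x\,u_2$.
\item In the relay where an idle arch closes, delete $x$ and route the path through $l_0\,w\,l_1$.
\end{itemize}
Each step can be undone in a sliceable layout. Cut a thin strip off the bottom of the middle face of the new route, and if two vertices were deleted, cut this strip vertically into two faces.

After these steps, every remaining middle vertex lies on $B^+$ or $B^-$, and these paths are still induced in the strip. The vertex $p_3$ of every opening port lies on its path. An arch has type (I) if its opening port is active, and type (II) otherwise. So both simplified halves are vaults. By Lemma~\ref{lem:vault}, the original halves have sliceable layouts $\LL^+$ and $\LL^-$.

Add the frame to $\LL^+$ by forming
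\[
a\ \Big|\ \Bigl(b\,/\,(f_2\mid f_1)\,/\,\bigl((f_3/f_4/f_5/f_6)\mid(r_0/\LL^+)\bigr)\Bigr),
\]
so that $f_3$ touches $f_1$, and $f_5$ touches both $r_0$ and $f_7$; see Fig.~\ref{fig:layouts}. The faces along the bottom are $a$, $f_6$, and those of $B^+$. Place the reflected layout $\LL^-$ underneath. The edges of $X_\varphi$ between the two parts triangulate the region between the paths $a\,f_6\,B^+$ and $B^-$, so a suitable interleaving realizes exactly these contacts. The result is sliceable and represents $X_\varphi$.
\end{proof}

We can now prove both hardness results.

\gaptheorem*
\begin{proof}
By Lemmas~\ref{lem:complete} and~\ref{lem:sound}, $X_\varphi$ is of the first kind if $\varphi$ is satisfiable, and of the second kind otherwise.
\end{proof}

\hardtheorem*
\begin{proof}
The problem is in NP, since replacing coordinates by their ranks puts a layout with $n$ faces on an $O(n)\times O(n)$ grid. For hardness, regard $X_\varphi$ as an abstract graph in which the poles are ordinary vertices. If $\varphi$ is satisfiable and $\LL$ is the layout from Lemma~\ref{lem:complete}, then $N/(W\mid\LL\mid E)/S$ is a sliceable layout with dual graph $X_\varphi$.

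Conversely, consider a sliceable layout with dual graph $X_\varphi$. Every edge not on the cycle $(W,N,E,S)$ lies in at least two triangles, so this cycle is the outer cycle. Let $K$ be the union of all other faces. It is disjoint from the boundary of the bounding box, and it has no holes. Each convex corner of $K$ is the inner end of one of the four contacts between the faces $W,N,E,S$. Hence $K$ has at most four convex corners. It is therefore a rectangle, and each of its sides lies along a different one of these four faces. Up to symmetry, the sublayout in $K$ represents $X_\varphi$. It is sliceable and has more than one face, so $\varphi$ is satisfiable by Lemma~\ref{lem:sound}.
\end{proof}

\section{Conclusions}\label{sec:con}

A strongly ARU layout with a given dual graph can be found in linear time whenever one exists, while the existence of a weakly ARU layout is NP-complete. Of the recognition questions in~\cite{FNT}, this leaves the one for one-sided layouts, which are the area-universal ones. For that problem, a parameterized algorithm~\cite{EMSV12} and a characterization in the outerplanar case~\cite{SRS26} are known. Our reduction does not apply to it, since the first slice in Lemma~\ref{lem:complete} is not a side of any face. The roofs in our construction have unbounded degree, and it would also be interesting to know whether Theorem~\ref{thm:hard} holds for graphs of bounded degree.

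\end{document}
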